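\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\conv}{conv}

\title[Gray codes for acyclic orientations and their quotients]{A short proof of the Gray code theorems for acyclic orientations and their lattice quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, Cardinal, Hoang, Merino, Mi\v{c}ka, and M\"utze proved that a greedy algorithm finds Hamilton paths in two families of graphs: flip graphs on the acyclic orientations of hypergraphs in hyperfect elimination order, and cover graphs of quotients of acyclic reorientation lattices of peo-consistent digraphs.
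We give a short common proof of both theorems, including their algorithmic part.
In both settings the objects are images of permutations, and moving the largest entry through a permutation traces a path of objects.
The main point is that each such path is determined by any one of its vertices.
For hypergraphs this is a direct consequence of the elimination condition.
For quotients it holds because the path through~$x$ is the interval~$[x\wedge\mu,x\vee\nu]$ for two fixed elements~$\mu$ and~$\nu$, so no forcing rules are needed.
We also obtain a short proof that skeletal digraphs are peo-consistent.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gray code} for a family of combinatorial objects lists each of them once, making only a small prescribed change from one object to the next.
It is thus a Hamilton path in the \emph{flip graph} whose edges are the permitted changes; see the survey~\cite{Mut23}.
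Many Gray codes descend from a single construction for permutations, and this paper is about two of its most general descendants.

\subsection{The Steinhaus-Johnson-Trotter algorithm}

To list the permutations of $[n]:=\{1,\ldots,n\}$ by swaps of neighboring entries, take such a list for~$[n-1]$ and sweep the entry~$n$ through each of its members, leftwards and rightwards in turn.
For $n=3$ this gives $123,132,312,321,231,213$.
The construction works because the sweeps are disjoint paths that cover all permutations, and because consecutive sweeps are joined by an edge at both ends.

\subsection{From permutations to acyclic orientations and lattice quotients}

Savage, Squire, and West~\cite{SSW93} carried this construction over to acyclic orientations of chordal graphs.
It was later adapted to lattice quotients of the weak order by Hoang and M\"utze~\cite{HM21}, and to elimination trees of chordal graphs by Cardinal, Merino, and M\"utze~\cite{CMM25}.
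These results are special cases of the two main theorems of Cardinal, Hoang, Merino, Mi\v{c}ka, and M\"utze~\cite{CHM23}.
The first concerns acyclic orientations of hypergraphs.
The second concerns quotients of the acyclic reorientation lattices studied by Pilaud~\cite{Pil24}.

More recently, Brenner, Cardinal, McConville, Merino, and M\"utze~\cite{BCM25} extended the Hamiltonicity statement of the second theorem to supersolvable hyperplane arrangements, using the same kind of sweep.
For the trivial congruence see also~\cite{KSSW25}.
These extensions do not cover the hypergraph theorem.
The step-by-step comparisons below are with~\cite{CHM23} and~\cite{HM21}.

\subsection{Our results}

We reprove both main theorems of~\cite{CHM23}, with the same hypotheses, the same encodings by permutations, and the same algorithm.
We do not revisit the running time bounds of that paper.

Our approach is to view the objects as the values of a map~$f$ on \emph{all} permutations.
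The image of a sweep under~$f$ is called a \emph{rail}, a word borrowed from~\cite{HM21}.
A swap of neighboring entries changes the value of~$f$ by at most one flip, so the edges between the ends of rails come for free.
What remains is essentially to show that two rails that meet are equal (Lemma~\ref{lem:zigzag}).

\subsubsection{Acyclic orientations of hypergraphs}

The first theorem is Theorem~\ref{thm:hyper} in Section~\ref{sec:hyper}.
Its proof in~\cite{CHM23} characterizes the flippable pairs, establishes a unique parent-child property, and then translates jumps in permutations into flips by a case analysis that relies on a lemma about clean jumps.
In place of these steps we use one observation about rightmost elements (Lemma~\ref{lem:right}), from which the rails can be written down explicitly.

\subsubsection{Quotients of acyclic reorientation lattices}

The second theorem is Theorem~\ref{thm:quot} in Section~\ref{sec:quot}.
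The proofs in~\cite{HM21,CHM23} rest on a projection lemma for congruence classes.
It is obtained by decomposing the `ladder' between two rails into diamonds and hexagons and propagating forcing rules through them.
We observe instead that the two ends of a rail are obtained from any of its elements by one meet and one join with fixed elements (Lemma~\ref{lem:fibre}).
Such a description passes to every quotient.
For the lower end it parallels the familiar description of a parabolic projection in the weak order as a meet with a fixed element; see~\cite{Rea04}.

To apply the theorem to Pilaud's skeletal digraphs, one needs to know that they are peo-consistent.
This is shown in~\cite{CHM23} by splitting a tree and counting branch vertices.
We read it off from a leaf of a clique tree (Lemma~\ref{lem:skeletal}).

\subsection{The permutation language framework}

The algorithm in both theorems is due to Hartung, Hoang, M\"utze, and Williams~\cite{HHMW22}.
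We write permutations as words, and $S_n$ is the set of permutations of~$[n]$, where $S_0$ consists of the empty word.
A \emph{jump} moves one value to the left or right over one or more consecutive smaller entries.
Given $L\subseteq S_n$, a jump is \emph{minimal} if its result lies in~$L$ and no shorter jump of that value in that direction has its result in~$L$.

\medskip
\noindent\textbf{Algorithm~J} (input $L\subseteq S_n$)\textbf{.}
Start at $12\cdots n$.
In each step, find the largest value that has a minimal jump to an unvisited permutation, and perform this jump.
Stop if there is no such value, or if the value found has such a jump in both directions.
\medskip

The analysis of Algorithm~J in the next section is that of~\cite{HHMW22,HM21}, and we include it for completeness.
Traversing disjoint paths in alternating directions is also a known device.
It appears in~\cite{SSW93,HN99}, and it is formulated for general graphs in~\cite[Prop.~7]{BHP26}, using Poliakova's notion of a cylindrical projection.
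Our contribution is the way in which its hypotheses are verified.

\section{Zigzag maps}
\label{sec:zigzag}

Two permutations are \emph{adjacent} if they differ by swapping two neighboring entries.
For $\pi\in S_{n-1}$ and $i\in[n]$, let $c_i(\pi)\in S_n$ be the result of inserting~$n$ into~$\pi$ at position~$i$.

Let $f$ be any map defined on~$S_n$.
The graph~$G(f)$ has vertex set~$f(S_n)$, and two distinct vertices are joined if they are the images of two adjacent permutations.
For $\pi\in S_{n-1}$, the \emph{rail}~$r(\pi)$ is the sequence
\[
f(c_1(\pi)),\,f(c_2(\pi)),\,\ldots,\,f(c_n(\pi)),
\]
with every run of equal entries shortened to one entry.
It is a walk in~$G(f)$, and every vertex of~$G(f)$ lies on some rail.
The last vertex $f^*(\pi):=f(c_n(\pi))$ of the rail defines a map~$f^*$ on~$S_{n-1}$.

We call $f$ a \emph{zigzag map} if $n=0$, or if $n\geq 1$, the map~$f^*$ is a zigzag map, and the following hold:
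\begin{enumerate}[label=(r\arabic*),noitemsep]
\item No rail repeats a vertex.
\item Two rails with a common vertex are the same sequence.
\item If one rail is a single vertex, then so is every rail.
\end{enumerate}

The \emph{transversals} of a zigzag map~$f$ are also defined recursively.
For $n=0$ the only one is~$S_0$.
For $n\geq 1$, take a transversal~$L^*$ of~$f^*$.
For each $\pi\in L^*$ and each vertex~$x$ of~$r(\pi)$, choose one permutation~$c_i(\pi)$ whose image is~$x$.
For the last vertex the choice must be~$c_n(\pi)$, and for the first vertex, if it is not also the last, the choice must be~$c_1(\pi)$.
The chosen permutations form a transversal of~$f$.
Neither definition is affected by renaming the values of~$f$.

\begin{lemma}
\label{lem:zigzag}
Let $L$ be a transversal of a zigzag map~$f$.
Then Algorithm~J with input~$L$ visits all of~$L$, and $f$ maps the visited sequence to a Hamilton path of~$G(f)$.
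\end{lemma}

\begin{proof}
We use induction on~$n$, the case $n=0$ being trivial.
Let $L$ be built from~$L^*$, and let $\pi_1,\ldots,\pi_\ell$ be the output of Algorithm~J on~$L^*$.
Let $B_k$ list the members of~$L$ of the form~$c_i(\pi_k)$, by decreasing~$i$ if $k$ is odd and by increasing~$i$ if $k$ is even.
Let $B$ be the concatenation of $B_1,\ldots,B_\ell$.

We first show that $f(B)$ is a Hamilton path.
By~(r1), $f(B_k)$ is the path~$r(\pi_k)$, traversed backwards for odd~$k$ and forwards for even~$k$.
By~(r2), two rails $r(\pi)$ and~$r(\rho)$ are equal if $f^*(\pi)=f^*(\rho)$, and disjoint otherwise.
As $f^*(\pi_1),\ldots,f^*(\pi_\ell)$ is a Hamilton path of~$G(f^*)$, it follows that the rails~$r(\pi_k)$ partition the vertices of~$G(f)$.
It also follows that for $k<\ell$ there are adjacent $\rho,\rho'\in S_{n-1}$ with $r(\rho)=r(\pi_k)$ and $r(\rho')=r(\pi_{k+1})$.
Putting~$n$ in front of both $\rho$ and~$\rho'$, or behind both, keeps them adjacent.
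So the first vertices of these two rails are joined in~$G(f)$, and so are the last ones, as required.

We now show that Algorithm~J outputs~$B$.
Both start at $c_n(\pi_1)=12\cdots n$.
Suppose that they agree up to $\sigma\in B_k$.
The minimal jumps of~$n$ lead exactly to the neighbors of~$\sigma$ in the list~$B_k$.
So if $\sigma$ has a successor in~$B_k$, the algorithm moves there.
Otherwise it has to try smaller values.
By~(r3) there is then a $c\in\{c_1,c_n\}$ such that $\sigma=c(\pi_k)$, $c(L^*)\subseteq L$, and $B_{k+1}$ starts with~$c(\pi_{k+1})$ if $k<\ell$.
The jumps of smaller values in~$\sigma$ are the jumps in~$\pi_k$, with $n$ staying at its end.
Moreover, $c(\rho)$ lies in~$L$ if and only if $\rho\in L^*$, and it has been visited if and only if $\rho\in\{\pi_1,\ldots,\pi_k\}$.
Hence the algorithm repeats the decision that it took at~$\pi_k$: it moves to~$c(\pi_{k+1})$ if $k<\ell$, and stops if $k=\ell$.
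\end{proof}

\section{Acyclic orientations of hypergraphs}
\label{sec:hyper}

\subsection{Flips and hypergraphic polytopes}

Let $\cH=([n],\cE)$ be a hypergraph with nonempty hyperedges.
An \emph{orientation}~$h$ assigns to every $A\in\cE$ a \emph{head} $h(A)\in A$.
Its \emph{arcs} are the pairs $a\to h(A)$ with $a\in A-h(A)$.
If they form no directed cycle, then $h$ is \emph{acyclic}, and the arcs generate a poset~$P_h$ on~$[n]$ in which they point upwards.
The \emph{pair flip}~$(i,j)$ makes $i$ the head of every hyperedge that contains~$i$ and has head~$j$.
The \emph{flip graph} of~$\cH$ joins two distinct acyclic orientations if they differ by a pair flip.
The \emph{hypergraphic polytope} is the Minkowski sum $Z(\cH):=\sum_{A\in\cE}\conv\{e_a\mid a\in A\}$, where $e_1,\ldots,e_n$ is the standard basis of~$\mathbb{R}^n$.

A permutation $\sigma\in S_n$ \emph{induces} the orientation~$h_\sigma$ in which the head of each hyperedge is its rightmost element in~$\sigma$.
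We put $f_\cH(\sigma):=h_\sigma$.
The flip graph is known to be the skeleton of~$Z(\cH)$~\cite[Thm.~2.18]{BBM19}, but the following easy statement is all we need.

\begin{lemma}
\label{lem:flip}
The graph $G(f_\cH)$ is a spanning subgraph of the flip graph of~$\cH$.
Under the map $\delta(h):=\sum_{A\in\cE}e_{h(A)}$, it is also a spanning subgraph of the skeleton of~$Z(\cH)$.
\end{lemma}

\begin{proof}
All arcs of~$h_\sigma$ point to the right in~$\sigma$, so $h_\sigma$ is acyclic.
Conversely, an acyclic orientation~$h$ is induced by any linear extension of~$P_h$.
If $\tau$ arises from~$\sigma$ by replacing neighboring entries~$ij$ with~$ji$, then a hyperedge changes its head exactly if it contains~$i$ and has head~$j$, and its new head is~$i$.
This proves the first claim.

The face of a Minkowski sum that maximizes a linear function~$w$ is the sum of the corresponding faces of the summands.
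If the coefficients of~$w$ increase strictly along~$\sigma$, this face is the vertex~$\delta(h_\sigma)$.
Every vertex arises in this way, and a vertex is a sum of points of the summands in only one way, so $\delta$ is a bijection onto the vertices.
If we introduce the single tie $w_i=w_j$, then each summand contributes a point or the segment~$[e_i,e_j]$, and the face becomes the segment from~$\delta(h_\sigma)$ to~$\delta(h_\tau)$.
\end{proof}

\subsection{Hyperfect elimination order}

Let $\cH_{n-1}$ be the hypergraph on~$[n-1]$ formed by the hyperedges that avoid~$n$.
For $\pi\in S_{n-1}$, the symbol~$h_\pi$ refers to~$\cH_{n-1}$.
Following~\cite{CHM23}, $\cH$ is in \emph{hyperfect elimination order} if $n=0$, or if $\cH_{n-1}$ is in hyperfect elimination order and the following holds:
\begin{enumerate}[label=(H)]
\item Whenever $A,B\in\cE$ contain~$n$ (possibly $A=B$), and $a\in A-n$ and $b\in B-n$ are distinct, some $X\in\cE$ satisfies $\{a,b\}\subseteq X\subseteq(A\cup B)-n$.
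\end{enumerate}
For a graph, (H) says that the neighbors of~$n$ are pairwise adjacent.
For the rest of this section, $\cH$ is in hyperfect elimination order.

\begin{lemma}
\label{lem:right}
Let $A,B\in\cE$ contain~$n$, and let $a$ be the rightmost element of $U:=(A\cup B)-n\neq\emptyset$ in $\pi\in S_{n-1}$.
Then $b\to a$ is an arc of~$h_\pi$ for all $b\in U-a$.
In particular, $a$ is determined by~$h_\pi$.
\end{lemma}

\begin{proof}
Applying (H) to one of the pairs $(A,A)$, $(A,B)$, $(B,B)$ gives a hyperedge~$X$ with $\{a,b\}\subseteq X\subseteq U$.
It belongs to~$\cH_{n-1}$, and its rightmost element in~$\pi$ is~$a$.
\end{proof}

\subsection{Algorithm~J for hypergraphs}

In~\cite{CHM23}, an acyclic orientation~$h$ is encoded by the following permutation~$\pi_h$, which is empty for $n=0$.
Let $h^*$ be the restriction of~$h$ to~$\cH_{n-1}$.
Insert~$n$ into~$\pi_{h^*}$ at the right end if $n$ is maximal in~$P_h$, at the left end if $n$ is minimal but not maximal, and directly before the element covering~$n$ otherwise.
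The next proof shows that this element is unique.
Let $\Pi_\cH$ be the set of all permutations~$\pi_h$.

\begin{lemma}
\label{lem:hyper}
The map~$f_\cH$ is a zigzag map, each $\pi_h$ induces~$h$, and $\Pi_\cH$ is a transversal of~$f_\cH$.
\end{lemma}

\begin{proof}
We use induction on~$n$, the case $n=0$ being trivial.
The orientation~$f_\cH^*(\pi)$ extends~$h_\pi$ by making~$n$ the head of all hyperedges that contain it.
So $f_\cH^*$ is $f_{\cH_{n-1}}$ with its values renamed, and it is a zigzag map.

Fix $\pi\in S_{n-1}$, and let $\cN$ be the set of hyperedges other than~$\{n\}$ that contain~$n$.
For $A\in\cN$ let $m(A)$ be the rightmost element of~$A-n$ in~$\pi$, and let $v_1,\ldots,v_k$ be the distinct elements~$m(A)$ from left to right.
Inserting~$n$ to the right of exactly $t$ of them induces the extension~$g_t$ of~$h_\pi$ with
\[
g_t(A)=\begin{cases} n & \text{if } m(A)\in\{v_1,\ldots,v_t\},\\ m(A) & \text{otherwise,}\end{cases}
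\qquad\text{for } A\in\cN.
\]
Thus $r(\pi)=(g_0,\ldots,g_k)$.
These orientations are distinct, which is~(r1).
We have $k=0$ if and only if $\cN=\emptyset$, which gives~(r3).
By Lemma~\ref{lem:right}, $h_\pi$ determines each~$m(A)$ (take $A=B$), and also which of $m(A)$ and~$m(B)$ is further right.
So $h_\pi$ determines~$r(\pi)$.
Since every vertex of~$r(\pi)$ restricts to~$h_\pi$, we obtain~(r2).
As every acyclic orientation lies on a rail, we also see that $g_0,\ldots,g_k$ are all the acyclic extensions of~$h_\pi$.

Now let $h$ be acyclic and take $\pi:=\pi_{h^*}$.
By induction $h_\pi=h^*$, so $h=g_t$ for some~$t$.
The arcs leaving~$n$ end at $v_{t+1},\ldots,v_k$, and some arc enters~$n$ if and only if $t>0$.
By Lemma~\ref{lem:right}, $v_1,\ldots,v_k$ is an increasing chain in~$P_h$.
So $n$ is maximal if and only if $t=k$, it is minimal if and only if $t=0$, and for $t<k$ it is covered only by~$v_{t+1}$.
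In each case the encoding puts~$n$ to the right of exactly $v_1,\ldots,v_t$, so $\pi_h$ induces~$h$.
Hence $\Pi_\cH$ makes one choice for each vertex of~$r(\pi)$, for every $\pi\in\Pi_{\cH_{n-1}}$, and its choices at the ends are those required of a transversal.
\end{proof}

Lemmas~\ref{lem:zigzag}, \ref{lem:flip} and~\ref{lem:hyper} together prove the first main theorem of~\cite{CHM23}.

\begin{theorem}
\label{thm:hyper}
Let $\cH$ be a hypergraph in hyperfect elimination order, and let $\pi_{h_1},\pi_{h_2},\ldots$ be the output of Algorithm~J on~$\Pi_\cH$.
Then $h_1,h_2,\ldots$ is a Hamilton path in the flip graph of~$\cH$, and on the skeleton of~$Z(\cH)$.
\end{theorem}

\section{Acyclic reorientation lattices}
\label{sec:quot}

\subsection{Peo-consistent digraphs and lattice congruences}

A digraph $D=([n],A)$ is \emph{peo-consistent} if $n=0$, or if $n$ is a source or a sink, the neighbors of~$n$ are pairwise adjacent, and $D_{n-1}:=D-n$ is peo-consistent.
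Such a digraph is acyclic.
We identify a reorientation of~$D$ with the set $E\subseteq A$ of arcs that it reverses, and $\AR_D$ is the set of acyclic reorientations, ordered by inclusion.
This poset is a lattice~\cite{BEZ90,Pil24,CHM23}, as the statement of the theorem presupposes, and we assume nothing else about it.

A \emph{congruence} of a lattice~$\Lambda$ is an equivalence relation~$\equiv$ compatible with meets and joins.
Its classes form the \emph{quotient} lattice~$\Lambda/{\equiv}$, and the map~$\varphi$ that sends an element to its class preserves meets and joins.
We need one standard fact about this map.

\begin{lemma}
\label{lem:onto}
For $u\leq v$ in~$\Lambda$, the image of the interval~$[u,v]$ under~$\varphi$ is the interval~$[\varphi(u),\varphi(v)]$.
\end{lemma}

\begin{proof}
The map~$\varphi$ preserves order.
Conversely, if $\varphi(u)\leq\varphi(z)\leq\varphi(v)$, then $(z\vee u)\wedge v$ lies in~$[u,v]$ and has image~$\varphi(z)$.
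\end{proof}

Fix a peo-consistent digraph~$D$ and a congruence~$\equiv$ of~$\AR_D$.
For $\sigma\in S_n$ let $E_\sigma\in\AR_D$ be the reorientation whose arcs all point to the right in~$\sigma$, and put $f_\equiv(\sigma):=\varphi(E_\sigma)$.

\begin{lemma}
\label{lem:cover}
The graph $G(f_\equiv)$ is a spanning subgraph of the cover graph of~$\AR_D/{\equiv}$.
\end{lemma}

\begin{proof}
Every acyclic reorientation is of the form~$E_\sigma$.
If $\sigma$ and~$\tau$ are adjacent, then $E_\sigma$ and~$E_\tau$ differ in at most one arc, so they bound an interval with at most two elements.
By Lemma~\ref{lem:onto}, so do their images.
\end{proof}

\subsection{Rails are intervals}

Let $n\geq 1$, let $N$ be the set of arcs of~$D$ incident with~$n$, and let $M:=A\setminus N$.

\begin{lemma}
\label{lem:fibre}
We have $M,N\in\AR_D$.
For $\pi\in S_{n-1}$, the sequence $E_{c_1(\pi)},\ldots,E_{c_n(\pi)}$ is weakly increasing if $n$ is a source of~$D$, and weakly decreasing otherwise.
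If $E$ is any of its members, then its set of members is
\[
\{F\in\AR_D\mid F\cap M=E\cap M\}=[E\wedge M,\;E\vee N].
\]
\end{lemma}

\begin{proof}
Move~$n$ through~$\pi$, starting on the left if $n$ is a source of~$D$ and on the right otherwise.
This reverses the arcs of~$N$ one at a time and affects no other arc, so it gives a chain in~$\AR_D$ from $E\cap M$ to~$E\cup N$.
Every $E\in\AR_D$ lies on such a chain, and the cases $E=A$ and $E=\emptyset$ show that $M,N\in\AR_D$.
Since the order is inclusion and $E\cap M,E\cup N\in\AR_D$, these two sets are $E\wedge M$ and~$E\vee N$.
This proves the displayed equality.

Finally, let $F\in\AR_D$ agree with~$E$ on~$M$, and let $a\to n\to b$ in~$F$.
The vertices $a$ and~$b$ are adjacent and $F$ has no directed triangle, so $a\to b$ in~$F$, and hence $a$ precedes~$b$ in~$\pi$.
We can therefore insert~$n$ into~$\pi$ after all its in-neighbors and before all its out-neighbors, which yields~$F$.
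\end{proof}

For $F\in\AR_{D_{n-1}}$, let $F^+\in\AR_D$ be obtained by adding~$n$ as a sink.
The map $F\mapsto F^+$ is an isomorphism onto one of the intervals $[\emptyset,M]$ and~$[N,A]$, and intervals are sublattices.
So declaring $F_1\equiv^*F_2$ whenever $F_1^+\equiv F_2^+$ defines a congruence~$\equiv^*$ of~$\AR_{D_{n-1}}$.

\begin{lemma}
\label{lem:quot}
The map~$f_\equiv$ is a zigzag map.
\end{lemma}

\begin{proof}
The map~$f_\equiv^*$ is $f_{\equiv^*}$ with its values renamed, so it is a zigzag map by induction on~$n$.
Put $\mu:=\varphi(M)$ and $\nu:=\varphi(N)$.
By Lemmas~\ref{lem:onto} and~\ref{lem:fibre}, a rail that contains the vertex~$x$ lists the interval
\[
[x\wedge\mu,\;x\vee\nu],
\]
in increasing order if $n$ is a source of~$D$, and in decreasing order otherwise.
This gives~(r1), and also~(r2), because the description depends only on~$x$.
If some rail is a single vertex~$x$, then $\nu\leq x\leq\mu$.
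Hence $\nu=\mu\wedge\nu=\varphi(\emptyset)$ and $\mu=\mu\vee\nu=\varphi(A)$ are the least and the greatest element of the quotient, and every rail is a single vertex.
This is~(r3).
\end{proof}

By~(r2), two rails have the same first vertex if and only if they have the same last vertex.
So adding~$n$ as a source instead of a sink defines the same congruence~$\equiv^*$.
In particular, $\equiv^*$ is the restriction used in~\cite{CHM23}, where $n$ is added as it appears in~$D$.

\subsection{Algorithm~J for quotients}

In~\cite{CHM23}, a set $R_D\subseteq\AR_D$ is selected as follows, with $R_D=\AR_D$ for $n=0$.
Let $R_{D_{n-1}}$ be selected for~$\equiv^*$.
For each $F\in R_{D_{n-1}}$, consider the extensions of~$F$ in~$\AR_D$, and pick one of them from each class of~$\equiv$ in which they occur.
The extension with $n$ as a sink must be picked, and so must the extension with $n$ as a source if it lies in a different class.
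All other choices are free.

The underlying graph of~$D$ is in hyperfect elimination order, so each $E\in\AR_D$ has an encoding~$\pi_E$ from Section~\ref{sec:hyper}.
Let $\Pi_D:=\{\pi_E\mid E\in R_D\}$.

\begin{lemma}
\label{lem:reps}
The set~$\Pi_D$ is a transversal of~$f_\equiv$.
\end{lemma}

\begin{proof}
By induction, $\Pi_{D_{n-1}}$ is a transversal of~$f_\equiv^*$.
Let $F\in R_{D_{n-1}}$.
By Lemma~\ref{lem:hyper}, $\pi_F$ induces~$F$, so by Lemma~\ref{lem:fibre} the classes containing extensions of~$F$ are the vertices of~$r(\pi_F)$.
For an extension~$E$, the permutation~$\pi_E$ has the form~$c_i(\pi_F)$, and its image is~$\varphi(E)$ by Lemma~\ref{lem:hyper}.
It equals~$c_n(\pi_F)$ if $n$ is a sink in~$E$, and $c_1(\pi_F)$ if $n$ is a source but not a sink.
So the rule for~$R_D$ makes choices as required of a transversal.
\end{proof}

Lemmas~\ref{lem:zigzag}, \ref{lem:cover}, \ref{lem:quot} and~\ref{lem:reps} together prove the second main theorem of~\cite{CHM23}.

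\begin{theorem}
\label{thm:quot}
Let $D$ be a peo-consistent digraph, let $\equiv$ be a congruence of~$\AR_D$, and let $\pi_{E_1},\pi_{E_2},\ldots$ be the output of Algorithm~J on~$\Pi_D$.
Then the classes of $E_1,E_2,\ldots$ form a Hamilton path in the cover graph of~$\AR_D/{\equiv}$.
\end{theorem}

\subsection{Application to skeletal digraphs}

An acyclic digraph is \emph{skeletal}~\cite{Pil24} if it has the following two properties:
\begin{enumerate}[label=(\roman*),noitemsep]
\item The transitive reduction of each induced subgraph is a forest, when directions are ignored.
\item The vertices of any directed path with adjacent ends are pairwise adjacent.
\end{enumerate}
A graph is \emph{chordal} if all its induced cycles are triangles.
We use the classical fact~\cite{Gav74} that the maximal cliques of a chordal graph are the nodes of a tree, called a \emph{clique tree}, in which the cliques containing any given vertex form a subtree.

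\begin{lemma}[\cite{CHM23}]
\label{lem:skeletal}
The vertices of a skeletal digraph can be labeled so that it is peo-consistent.
\end{lemma}

\begin{proof}
Both properties pass to induced subgraphs, so it suffices to find a source or sink whose neighbors are pairwise adjacent.
By~(i), an induced cycle of the underlying graph has a transitive arc.
It is therefore a directed path with adjacent ends, and a triangle by~(ii).
So the underlying graph is chordal.

Let $T$ be the transitive reduction of the whole digraph, and let $K$ be a maximal clique.
The arcs order~$K$ linearly, so some directed path in~$T$ runs from the first to the last vertex of~$K$ and contains all of~$K$.
By~(ii) and maximality, the vertex set of this path is exactly~$K$.

If there is only one maximal clique, take its first vertex.
Otherwise let $K$ be a leaf of a clique tree, with neighbor~$K'$.
Both are paths in the forest~$T$ and $K\not\subseteq K'$, so some end~$v$ of~$K$ is not in~$K'$.
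Then $K$ is the only maximal clique containing~$v$.
Hence the neighborhood of~$v$ is~$K-v$, and $v$ is a source or a sink.
\end{proof}

Theorem~\ref{thm:quot} thus gives a Hamilton path in the cover graph of every lattice quotient of~$\AR_D$ for skeletal~$D$.
As in~\cite{CHM23}, we obtain paths, and we do not settle Pilaud's question whether these graphs have Hamilton cycles.

\begin{thebibliography}{HHMW22}

\bibitem[BBM19]{BBM19}
C.~Benedetti, N.~Bergeron, and J.~Machacek.
Hypergraphic polytopes: combinatorial properties and antipode.
\emph{J. Comb.}, 10:515--544, 2019.

\bibitem[BCM+25]{BCM25}
S.~Brenner, J.~Cardinal, T.~McConville, A.~Merino, and T.~M\"utze.
Combinatorial generation via permutation languages. VII. Supersolvable hyperplane arrangements.
arXiv:2507.14327, 2025.

\bibitem[BEZ90]{BEZ90}
A.~Bj\"orner, P.~H. Edelman, and G.~M. Ziegler.
Hyperplane arrangements with a lattice of regions.
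\emph{Discrete Comput. Geom.}, 5:263--288, 1990.

\bibitem[BHP26]{BHP26}
S.~Backman, H.~P. Hoang, and D.~Poliakova.
Hamilton cycles on 2-associahedra via phase-switching edges.
arXiv:2612.03998, 2026.

\bibitem[CHM+23]{CHM23}
J.~Cardinal, H.~P. Hoang, A.~Merino, O.~Mi\v{c}ka, and T.~M\"utze.
Combinatorial generation via permutation languages. V. Acyclic orientations.
\emph{SIAM J. Discrete Math.}, 37, 2023. arXiv:2212.03915.

\bibitem[CMM25]{CMM25}
J.~Cardinal, A.~Merino, and T.~M\"utze.
Combinatorial generation via permutation languages. IV. Elimination trees.
\emph{ACM Trans. Algorithms}, 2025. arXiv:2106.16204.

\bibitem[Gav74]{Gav74}
F.~Gavril.
The intersection graphs of subtrees in trees are exactly the chordal graphs.
\emph{J. Combin. Theory Ser. B}, 16:47--56, 1974.

\bibitem[HHMW22]{HHMW22}
E.~Hartung, H.~P. Hoang, T.~M\"utze, and A.~Williams.
Combinatorial generation via permutation languages. I. Fundamentals.
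\emph{Trans. Amer. Math. Soc.}, 375:2255--2291, 2022.

\bibitem[HM21]{HM21}
H.~P. Hoang and T.~M\"utze.
Combinatorial generation via permutation languages. II. Lattice congruences.
\emph{Israel J. Math.}, 244:359--417, 2021.

\bibitem[HN99]{HN99}
F.~Hurtado and M.~Noy.
Graph of triangulations of a convex polygon and tree of triangulations.
\emph{Comput. Geom.}, 13:179--188, 1999.

\bibitem[KSSW25]{KSSW25}
V.~K\"orber, T.~Schnieders, J.~Stricker, and J.~Walizadeh.
Hamiltonian cycles in simplicial and supersolvable hyperplane arrangements.
arXiv:2508.14538, 2025.

\bibitem[M\"ut23]{Mut23}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.}, Dynamic Survey DS26, 2023.

\bibitem[Pil24]{Pil24}
V.~Pilaud.
Acyclic reorientation lattices and their lattice quotients.
\emph{Ann. Comb.}, 28, 2024. arXiv:2111.12387.

\bibitem[Rea04]{Rea04}
N.~Reading.
Lattice congruences of the weak order.
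\emph{Order}, 21:315--344, 2004.

\bibitem[SSW93]{SSW93}
C.~D. Savage, M.~B. Squire, and D.~B. West.
Gray code results for acyclic orientations.
\emph{Congr. Numer.}, 96:185--204, 1993.

\end{thebibliography}

\end{document}
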